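\documentclass[oribibl,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\mathcal{A}}
\newcommand{\pb}{\mathcal{B}}
\newcommand{\sched}{\mathcal{S}}
\newcommand{\dirac}[1]{\mathbf{1}_{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\bstep}[1]{\overset{#1}{\Longrightarrow}_R}
\newcommand{\reach}{\twoheadrightarrow}
\newcommand{\join}{\mathrel{\downarrow}}
\newcommand{\bb}{\approx_{\mathrm{bp}}}
\newcommand{\otf}{/\!\!/}
\DeclareMathOperator{\distr}{Distr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sig}{sig}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}

\begin{document}
\pagestyle{plain}
\title{A Short Correctness Proof of Confluence Reduction for Probabilistic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Timmer, Stoelinga and van de Pol that confluence reduction of probabilistic automata preserves branching probabilistic bisimulation. We describe each state by its set of one-step moves, to which an idle move is added. Confluence then becomes an inclusion between such sets, and reduction becomes a union. A single check of the bisimulation condition yields all three of the original correctness theorems, under weak confluence alone. It uses no auxiliary lemma and no property of bisimilarity.
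\end{abstract}

\section{Introduction}
Many unobservable transitions of a concurrent system do not affect its behaviour, but do enlarge its state space. Confluence reduction removes such transitions. Timmer, Stoelinga and van de Pol~\cite{TSP11} brought this technique to probabilistic automata (PAs) and justified it by three theorems. States connected by confluent transitions are branching probabilistically bisimilar (Theorem~19). Merging these states preserves bisimilarity (Theorem~22). Finally, so does replacing every state by a representative (Theorem~26), which is the result on which their reduction rests. All such numbers refer to the extended version of~\cite{TSP11}.

In this paper, we derive the three theorems from the definitions by one argument. The state space may be infinite and may contain $\tau$-loops. The result is Theorem~\ref{thm:main}, and Appendix~\ref{app:main} contains its entire proof.

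\smallskip\noindent\textit{The original proof.}
In~\cite{TSP11}, each of the three theorems has its own bisimulation, and each builds on the previous theorem. The first also uses a Church--Rosser lemma, proved by rearranging zigzag paths. The third compares the two reduced automata with each other, and concludes by transitivity of bisimilarity. Transitivity takes two more lemmas, an induction, results from~\cite{Sto02}, and a proposition on mimicking arbitrary randomised schedulers.

\smallskip\noindent\textit{The new proof.}
The \emph{signature} of a state lists its transitions, with their targets mapped to the reduced state space, together with the option of doing nothing. Confluence says that signatures can only grow along confluent transitions. So, a representative has the largest signature in its class, and this is also the signature of the corresponding reduced state. Hence any state can answer any move of its class: an original state first walks to its representative, and a reduced state answers at once. Under weak confluence the walk may depend on the move, and nothing else changes.

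The idle move lets us treat visible and invisible actions alike until the last step of the proof. It also makes the two reductions indistinguishable, since they differ only in the names of their states and in $\tau$-loops. All of the supporting results listed above become unnecessary.

Section~\ref{sec:variants} adds two supplements, on which the main proof does not depend. They concern on-the-fly reduction and strong confluence.

\smallskip\noindent\textit{Related work.}
For labelled transition systems, the connection between confluence and branching bisimulation was developed in~\cite{GS96,GP00}, and representation maps in~\cite{Blom01,BP02}. From~\cite{TSP11} we keep two ideas: applying confluence at a state where two paths join, and relating a class of states to its image in the quotient.

Later treatments of probabilistic confluence include~\cite{HT14} and, closest to ours, the extension to Markov automata~\cite{Tim13,TKPS16}. We describe these from memory, and have not compared the proofs line by line. The proof for Markov automata already relates the original and the reduced system directly, so we claim no novelty for that step. It builds on preparatory results about joinability and then distinguishes cases on the states and transitions involved; this is the work that signatures save. Its notion of confluence demands immediate mimicking, so it does not give the theorems on weak confluence. It does cover rates and divergence, which we do not consider.

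Signatures come from minimisation algorithms~\cite{BO03}. In particular, Blom and van de Pol~\cite{BP09} recognise inert steps of finite, $\tau$-acyclic transition systems by an inclusion of signatures up to an idle step. Describing branching bisimulations by functions is an established idea as well; see~\cite{BK19}, which traces it to Caucal. Our contribution is to express both probabilistic confluence and the reductions in these terms, and to obtain a single short proof from this.

\section{Preliminaries}
The definitions of PAs, bisimulation, confluence and the two reductions are those of~\cite{TSP11}, up to notation. The \emph{kernel} of a function $f$ is the equivalence relation $\ker f=\{(x,y)\mid f(x)=f(y)\}$.

\subsection{Distributions and probabilistic automata}
\begin{definition}[Distributions]
For a countable set $S$, let $\distr(S)$ consist of the functions $\mu\colon S\to[0,1]$ with total sum $1$. We write $\spt(\mu)$ for the support of $\mu$, put $\mu(C)=\sum_{s\in C}\mu(s)$, and let $\dirac{s}$ be the distribution concentrated on~$s$. For an equivalence relation $R$, we write $\mu\equiv_R\nu$ if $\mu(C)=\nu(C)$ for each class $C$ of $R$. The \emph{image} of $\mu$ under a function $f$ is given by $(f\mu)(q)=\mu(f^{-1}(q))$.
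\end{definition}
The classes of $\ker f$ are the nonempty sets $f^{-1}(q)$, so
\begin{equation}\label{eq:image}
 \mu\equiv_{\ker f}\nu \iff f\mu=f\nu .
\end{equation}

\begin{definition}[Probabilistic automata]
A \emph{PA} $\pa=\langle S,s^0,L,\Delta\rangle$ has countable sets of states $S$, actions $L$ and transitions $\Delta\subseteq S\times L\times\distr(S)$, and an initial state $s^0\in S$. The action $\tau\in L$ is unobservable. We write $s\step{a}\mu$ for $(s,a,\mu)\in\Delta$.
\end{definition}

\subsection{Paths and schedulers}
\begin{definition}[Paths and schedulers]
A finite \emph{path} is a sequence
\[\pi=s_0\,(a_1,\mu_1)\,s_1\cdots(a_n,\mu_n)\,s_n \qquad (n\geq 0)\]
with $s_{i-1}\step{a_i}\mu_i$ and $\mu_i(s_i)>0$ for $1\le i\le n$. A \emph{scheduler} $\sched$ assigns to each such path a distribution over the transitions leaving $s_n$ and a stop symbol $\bot$. The probability of $\pi$ is
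\[P(\pi)=\prod_{i=1}^{n}\sched(\pi_{i-1})(s_{i-1},a_i,\mu_i)\cdot\mu_i(s_i),\]
where $\pi_j$ is the prefix with $j$ steps. The path is \emph{maximal} if $P(\pi)\cdot\sched(\pi)(\bot)>0$. The sum of these products over all paths from $s$ to $t$ is denoted by $F^{\sched}(s)(t)$.
\end{definition}

\section{Branching probabilistic bisimulation}
A state may answer a transition by first taking $\tau$-steps within its own class~\cite{SL95,Sto02}.

\begin{definition}[Branching steps]\label{def:bstep}
Let $R$ be an equivalence relation on the states of a PA. We write $s\bstep{a}\mu$ in each of the following cases:
\begin{enumerate}
\item[(i)] $a=\tau$ and $\mu=\dirac{s}$;
\item[(ii)] some scheduler $\sched$ has $F^{\sched}(s)=\mu$, and each of its maximal paths from $s$ satisfies $a_n=a$, as well as $a_i=\tau$ and $(s,s_i)\in R$ for $1\le i<n$.
\end{enumerate}
\end{definition}

\begin{definition}[Branching probabilistic bisimulation]
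An equivalence relation $R$ is a \emph{branching probabilistic bisimulation} if, whenever $(x,y)\in R$ and $x\step{a}\mu$, there is a distribution $\nu$ with $y\bstep{a}\nu$ and $\mu\equiv_R\nu$. We write $x\bb y$ if some such relation contains $(x,y)$. For two PAs, $\pa\bb\pb$ means that their initial states are so related in their disjoint union.
\end{definition}
From now on we just say \emph{bisimulation} and \emph{bisimilar}.

\section{Confluence and signatures}
Throughout, $\pa=\langle S,s^0,L,\Delta\rangle$ is a PA and $c\subseteq\Delta$ is a set of transitions of the form $(s,\tau,\dirac{t})$. We write $s\to_c t$ for such a transition, $\reach_c$ for the reflexive and transitive closure of $\to_c$, and $\sim_c$ for the smallest equivalence relation containing~$\to_c$. Two states are \emph{joinable}, written $s\join_c t$, if $s\reach_c u$ and $t\reach_c u$ for some $u$.

Confluence expresses that no behaviour is lost by following $c$.

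\begin{definition}[(Weak) confluence]\label{def:conf}
The set $c$ is \emph{weakly (probabilistically) confluent} if $\join_c$ is an equivalence relation and, whenever $s\reach_c t$ and $s\step{a}\mu$, there is a state $z$ with $t\reach_c z$ such that
\[
 \bigl(z\step{a}\nu \text{ for some } \nu\equiv_{\join_c}\mu\bigr)
 \quad\text{or}\quad
 \bigl(a=\tau \text{ and } \mu\equiv_{\join_c}\dirac{z}\bigr).
\]
It is \emph{(probabilistically) confluent} if moreover $z=t$ can always be chosen.
\end{definition}

The second alternative treats $z$ as if it had a $\tau$-loop. We therefore count such a loop among the moves of every state.

\begin{definition}[Signatures]\label{def:sig}
Let $f$ be a function on the states of a PA. The \emph{signature} of a state $x$ with respect to $f$ is
\[
 \sig(x)=\{(a,f\mu)\mid x\step{a}\mu\}\ \cup\ \{(\tau,\dirac{f(x)})\}.
\]
Its elements are called \emph{moves}, and $(\tau,\dirac{f(x)})$ is the \emph{idle move} of $x$.
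\end{definition}
If $\ker f={\join_c}$, then by~\eqref{eq:image} the disjunction displayed in Definition~\ref{def:conf} says exactly that $(a,f\mu)\in\sig(z)$.

\section{Correctness of state space reduction}
The first reduction turns each class of $\sim_c$ into one state. The second selects one state from each class, and omits the transitions in $c$.

\begin{definition}[$\pa/{\sim_c}$]\label{def:quot}
Let $f$ map each state to its $\sim_c$-class. The PA $\pa/{\sim_c}$ has states $f(S)$, initial state $f(s^0)$, actions $L$ and transitions
\[\{(f(s),a,f\mu)\mid (s,a,\mu)\in\Delta\}.\]
\end{definition}

\begin{definition}[Representation maps and $\pa/\phi$]\label{def:rep}
A \emph{representation map} is a function $\phi\colon S\to S$ such that $s\to_c t$ implies $\phi(s)=\phi(t)$, and $s\reach_c\phi(s)$ for all~$s$. The PA $\pa/\phi$ has states $\phi(S)$, initial state $\phi(s^0)$, actions $L$ and transitions
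\[\{(\phi(s),a,\phi\mu)\mid (s,a,\mu)\in\Delta\setminus c\}.\]
\end{definition}

A transition in $c$ contributes only the idle move to a signature. So, in both reductions, the signature of a reduced state is the union of the signatures of the states that it replaces. This is all we need to know about their transitions.

\newcommand{\maintheorem}{Let $\pa$ be a PA and let $c$ be weakly confluent. Then
\begin{enumerate}
\item[(a)] $s\sim_c t$ implies $s\bb t$;
\item[(b)] $(\pa/{\sim_c})\bb\pa$;
\item[(c)] $(\pa/\phi)\bb\pa$ for every representation map $\phi$.
\end{enumerate}}
\begin{theorem}\label{thm:main}
\maintheorem
\end{theorem}

Parts (a) and (b) are Theorems~19 and~22 of~\cite{TSP11}. Part~(c) is Theorem~26, with its hypothesis relaxed from confluence to weak confluence. The schedulers in our proof follow a fixed finite path, take one more transition and stop. Hence, the theorem also holds for the finer bisimilarity that forbids randomised schedulers.

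\section{On-the-fly reduction and strong confluence}\label{sec:variants}
\subsection{On-the-fly reduction}
Definition~\ref{def:rep} collects the transitions of all states in a class. A state space generator would rather take only those of the representative. Let $\pa\otf\phi$ be defined as $\pa/\phi$, except that $s$ ranges only over $\phi(S)$ in the set of transitions.

\newcommand{\otfprop}{If $c$ is confluent and $\phi$ is a representation map, then $(\pa\otf\phi)\bb\pa$.}
\begin{proposition}\label{prop:otf}
\otfprop
\end{proposition}

It is remarked in~\cite{TSP11} that representatives cannot be used with weak confluence. By Theorem~\ref{thm:main}(c) there is no obstacle for $\pa/\phi$, but there is one for $\pa\otf\phi$.

\begin{example}
Take two states $s,t$, with $s$ initial, and transitions $s\to_c t$, $t\to_c s$ and $s\step{a}\dirac{s}$, where $a\neq\tau$. The set $c$ is weakly confluent, as each state can return to the other. The constant map to $t$ is a representation map. However, $\pa\otf\phi$ has no transitions, so it is not bisimilar to $\pa$. \qed
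\end{example}

\subsection{Strong confluence}
The third notion of~\cite{TSP11} looks at single steps only.

\begin{definition}[Strong confluence]
The set $c$ is \emph{strongly (probabilistically) confluent} if, whenever $s\to_c t$ and $s\step{a}\mu$, either $(a,\mu)=(\tau,\dirac{t})$, or $t\step{a}g\mu$ for some $g\colon\spt(\mu)\to S$ such that $u\to_c g(u)$ for all $u\in\spt(\mu)$.
\end{definition}
In~\cite{TSP11} the function $g$ is given by the partition of $\spt(\mu)$ into its fibres. Proposition~17 there asserts that every strongly confluent set is confluent. With the definitions as printed, this is not quite true.

\begin{example}
Take three states $s,t,u$, each with a $\tau$-transition to $t$ and one to $u$. Let $c$ contain all six transitions except those from $t$ to $u$ and from $u$ to $t$. All states have the same outgoing actions and distributions, and $t\to_c t$ and $u\to_c u$. So $c$ is strongly confluent, with $g$ the identity. Yet $t\join_c s\join_c u$, while $t$ and $u$ are not joinable. Thus $c$ is not even weakly confluent. \qed
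\end{example}

As we recall, the later definitions in~\cite{HT14,TKPS16} require confluent transitions to be mimicked by confluent ones, which excludes this example. The correctness results, however, hold without any change of definition.

\newcommand{\strongprop}{Let $c$ be strongly confluent.
\begin{enumerate}
\item[(a)] If a representation map exists, then $c$ is confluent.
\item[(b)] There is always a weakly confluent set $d\supseteq c$ with ${\sim_d}={\sim_c}$.
\end{enumerate}
Consequently, Theorem~\ref{thm:main} and Proposition~\ref{prop:otf} also hold for strongly confluent sets.}
\begin{proposition}\label{prop:strong}
\strongprop
\end{proposition}

\section{Conclusions}
We proved the correctness of probabilistic confluence reduction from two facts about signatures: a reduced state has exactly the moves of its class, and a move remains reachable along confluent transitions. One bisimulation gave the bisimilarity of connected states and the correctness of both reductions. The argument also showed that immediate mimicking matters only when the transitions of non-representative states are discarded.

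\appendix
\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{restated}{Theorem~\ref{thm:main}}
\maintheorem
\end{restated}
\begin{proof}
Let $\pb$ be $\pa/{\sim_c}$ or $\pa/\phi$, with its state set $Q$ renamed apart from $S$. Let the surjection $f\colon S\to Q$ be the class map or $\phi$, respectively. In both cases
\begin{equation}\label{eq:ker}
 f(s)=f(t)\iff s\join_c t \qquad (s,t\in S).
\end{equation}
Indeed, $f$ is constant along $c$-steps, which gives ``$\Leftarrow$''. Conversely, states with the same representative join in that representative. States in the same $\sim_c$-class are joinable because $\join_c$ is an equivalence relation containing $\to_c$.

Form the disjoint union of $\pa$ and $\pb$, extend $f$ by $f(q)=q$ for $q\in Q$, and take signatures with respect to $f$. The transitions of $\pb$ are the images of those of $\pa$, except possibly for omitted ones that yield the idle move. Hence
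\begin{equation}\label{eq:union}
 \sig(q)=\bigcup_{s\in S,\ f(s)=q}\sig(s) \qquad (q\in Q).
\end{equation}
By~\eqref{eq:image} and~\eqref{eq:ker}, weak confluence reads
\begin{equation}\label{eq:conf}
 s\reach_c t \text{ and } m\in\sig(s)
 \ \implies\ 
 t\reach_c z \text{ and } m\in\sig(z) \text{ for some } z
\end{equation}
(for the idle move, take $z=t$).

We show that $R=\ker f$ is a bisimulation on $S\cup Q$. Let $f(x)=f(y)=q$ and $x\step{a}\mu$, and put $m=(a,f\mu)$. Then $m\in\sig(x)\subseteq\sig(q)$ by~\eqref{eq:union}. There is a state $z$ with
\[
 y\reach_c z \quad\text{and}\quad m\in\sig(z).
\]
If $y\in Q$, take $z=y=q$. If $y\in S$, then~\eqref{eq:union} gives $s\in S$ with $f(s)=q$ and $m\in\sig(s)$. By~\eqref{eq:ker}, $s$ and $y$ join in some state $t$, and~\eqref{eq:conf} provides $z$.

If $m$ is the idle move $(\tau,\dirac{q})$, put $\nu=\dirac{y}$ and use Definition~\ref{def:bstep}(i). Otherwise $z\step{a}\nu$ for some $\nu$ with $f\nu=f\mu$. The scheduler that follows the path $y\reach_c z$, takes this transition and stops has final distribution $\nu$. It satisfies Definition~\ref{def:bstep}(ii), since $f$ is constant on that path. Either way $y\bstep{a}\nu$, and $\mu\equiv_R\nu$ by~\eqref{eq:image}.

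So $R$ is a bisimulation. It relates $s^0$ to $f(s^0)$, which proves (b) and (c). As no transition leaves $S$, its restriction to $S$ is a bisimulation for $\pa$. For the class map this restriction is $\sim_c$, which proves (a). \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:otf}}
\begin{restated}{Proposition~\ref{prop:otf}}
\otfprop
\end{restated}
\begin{proof}
The proof above uses the transitions of $\pb$ only through~\eqref{eq:union}, so it suffices to check~\eqref{eq:union} for $\pb=\pa\otf\phi$. Let $q\in Q$ be the copy of a representative $r=\phi(t)$. From $t\reach_c r$ we get $\phi(r)=r$, so $f(r)=q$, and $\sig(q)=\sig(r)$ by the definition of $\pa\otf\phi$. Every $s\in S$ with $f(s)=q$ satisfies $s\reach_c r$, so $\sig(s)\subseteq\sig(r)$ by confluence. Thus the union in~\eqref{eq:union} equals $\sig(r)$ as well. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:strong}}
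\begin{restated}{Proposition~\ref{prop:strong}}
\strongprop
\end{restated}
\begin{proof}
Take signatures with respect to the class map $f$ of $\sim_c$. If $u\to_c g(u)$ for all $u\in\spt(\mu)$, then $f(g\mu)=f\mu$. So strong confluence gives $\sig(s)\subseteq\sig(t)$ for $s\to_c t$, and therefore
\begin{equation}\label{eq:mono}
 s\reach_c t \implies \sig(s)\subseteq\sig(t).
\end{equation}

(a) For a representation map $\phi$ we have ${\join_c}=\ker\phi$, as shown for~\eqref{eq:ker} without using confluence. Thus $\join_c$ is an equivalence relation, and so it equals ${\sim_c}=\ker f$. Now~\eqref{eq:mono} is the remaining condition of Definition~\ref{def:conf}, with $z=t$.

(b) Let $d=\{(s,\tau,\dirac{t})\in\Delta\mid s\sim_c t\}$. Then $c\subseteq d$ and ${\sim_d}={\sim_c}$. We first show that
\begin{equation}\label{eq:strip}
 p\to_c p' \text{ and } p\reach_d u
 \ \implies\ 
 p'\reach_d u' \text{ and } u\reach_c u' \text{ for some } u',
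\end{equation}
by induction on the length of $p\reach_d u$. For length zero take $u'=p'$. Otherwise, let $p\to_d r\reach_d u$. If $r=p'$, take $u'=u$. If not, strong confluence gives $p'\step{\tau}\dirac{r'}$ with $r\to_c r'$. This transition of $p'$ lies in $d$, because $p'\sim_c p\sim_c r\sim_c r'$. The induction hypothesis for $r\to_c r'$ and $r\reach_d u$ now provides $u'$.

Fix $s$, and let $T$ be the set of states $t$ for which some $u$ satisfies $s\reach_c u$ and $t\reach_d u$. This set contains $s$. It is closed under backward $c$-steps since $c\subseteq d$, and under forward $c$-steps by~\eqref{eq:strip}. Hence it contains the whole $\sim_c$-class of $s$. It follows that ${\join_d}={\sim_c}$, which is an equivalence relation. Moreover, if $s\reach_d t$ then $t\in T$, and the corresponding $u$ satisfies $t\reach_d u$ and, by~\eqref{eq:mono}, $\sig(s)\subseteq\sig(u)$. So $d$ is weakly confluent.

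Finally, parts (a) and (b) of Theorem~\ref{thm:main} for $c$ follow by applying them to $d$. Part~(c) and Proposition~\ref{prop:otf} assume a representation map, so they apply to $c$ itself by (a). \qed
\end{proof}
\end{document}
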